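\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{url,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title[A Short Proof of a Tauberian Theorem]{A Short Proof of Alberts' Tauberian Theorem with Averaged Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts proved a Tauberian theorem whose error term is governed by twisted averages of a Mellin transform along vertical lines. We give a short proof. A monotone function lies between its smooth averages to the left and to the right of a point, and one integration by parts in the complex plane estimates both averages.

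The argument gives explicit constants. It uses only one value of the twist, which removes an error term from Alberts' results on avoiding resonance.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a locally integrable function $N:\R_{\ge0}\to\CC$ and $s=\sigma+it$, write
\[
    L(s,N):=s\int_1^\infty N(x)x^{-s-1}\,dx.
\]
When $N(X)=\sum_{n\le X}a_n$, this is the Dirichlet series $\sum a_nn^{-s}$. The purpose of this paper is to give a short proof of the following theorem of Alberts.

\begin{theorem}[{\cite[Theorem 1.1]{Alb25}}]\label{thm:inexplicit}
Let $N:\R_{\ge0}\to\R$ be nondecreasing, and let $\delta,\widetilde\eta,\eta>0$ and $\beta\ge0$. Suppose that
\begin{enumerate}[(a)]
    \item the integral defining $L(s,N)$ is absolutely convergent for $\sigma>\sigma_a$;
    \item $L(s,N)$ continues meromorphically to a neighborhood of the half-plane $\sigma\ge\sigma_a-\delta$, and has finitely many poles in that half-plane;
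    \item uniformly for $Z\ge e/2$ and for $U\ge e$ such that the path of integration meets no pole,
    \[
        \left|\int_U^{2U}L(\sigma\pm it,N)Z^{\pm it}\,dt\right|\ll_{N,\sigma}
        \begin{cases}
            U^{\widetilde\eta}&\sigma>\sigma_a-\delta,\\
            U^{\eta}(\log U)^\beta&\sigma=\sigma_a-\delta.
        \end{cases}
    \]
\end{enumerate}
Let $b$ be the order of the pole of $L(s,N)$ at $\sigma_a$. Then for all $X\ge e$,
\begin{equation}\label{eq:asymptotic}
    N(X)=\sum_{\Re z\ge\sigma_a-\delta}\Res_{s=z}\left(L(s,N)\frac{X^s}{s}\right)
    +O\left(X^{\sigma_a-\frac{\delta}{\max\{\eta,1\}}}(\log X)^\theta\right),
\end{equation}
where
\[
    \theta=\begin{cases}
        0&\eta<1,\\
        \beta+1&\eta=1,\\
        (b-1)(1-1/\eta)+\beta/\eta&\eta>1.
    \end{cases}
\]
\end{theorem}

The implied constant in (c) is understood to be a locally integrable function of $\sigma\ge\sigma_a-\delta$. This convention is implicit in \cite[\S3]{Alb25}, where the bound is integrated over $\sigma$. With no control on the constant the statement would be false (Example \ref{ex:sigma}).

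Alberts' proof is by Landau's method of finite differences \cite{Lan15}, in the form used in \cite{Rou11,Alb24}. It integrates $N$ a total of $k$ times and shifts the contour in Perron's formula, averaging over a family of contours to control the horizontal segments. It then takes a $k$-th difference of step $y$, cuts the shifted line into inner and outer parts that need different estimates, repeats the argument at the point $X-ky$, and chooses $k$ and $y$. We replace these steps with two observations.
\begin{itemize}
    \item $N(X)$ lies between the averages of $N$ against a fixed bump function, placed just to the left and just to the right of $X$. Averaging in the variable $\log X$ merely multiplies the Mellin transform by a rapidly decreasing entire function.
    \item Hypothesis (c) is a \emph{pointwise} bound for a holomorphic function, namely a primitive of $L(s,N)X^s$. A single integration by parts therefore both justifies the contour shift and bounds the shifted integral.
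\end{itemize}

Comparison with smooth averages is a classical device. The closest treatment we know is that of Pierce, Turnage-Butterbaugh and Zaman \cite[Theorem B]{PTBZ25}, who use smooth weights under pointwise hypotheses; see also Debruyne \cite[\S3]{Deb24} for general one-sided Tauberian conditions. The idea of bringing in twisted moments by integrating by parts along vertical lines is Alberts', and he remarks that his contour shift would work for other weights. Our contribution is the arrangement above, which makes the rest of the apparatus unnecessary. The proof quotes nothing beyond Mellin inversion and the residue theorem.

\subsection{Avoiding resonance}

The integral in (c) may be unusually large for special values of $Z$. Alberts allows $Z$ and $X$ to be restricted to a discrete set with gaps $O(X^c)$, $c<1$, at the cost of a further error $O(X^{\sigma_a+c-1}(\log X)^{b-1})$ \cite[\S1.3]{Alb25}. Our proof uses (c) only at $Z=X$, so both the gap condition and the further error disappear.

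\begin{theorem}\label{thm:resonance}
Let $\mathcal X$ be any subset of $[e,\infty)$. If hypothesis (c) of Theorem \ref{thm:inexplicit} is assumed only for $Z\in\mathcal X$, then \eqref{eq:asymptotic} holds for $X\in\mathcal X$.
\end{theorem}

\subsection{Complex-valued functions}

We say that a nondecreasing function $\widehat N$ \emph{dominates} $N$ if $|N(x)-N(y)|\le\widehat N(x)-\widehat N(y)$ whenever $x\ge y\ge0$. The results of \cite[\S1.4]{Alb25} take one more line of proof.

\begin{theorem}\label{thm:complex}
Theorems \ref{thm:inexplicit} and \ref{thm:resonance} remain true for complex-valued $N$, provided that $N$ is dominated by a function $\widehat N$ satisfying the same hypotheses. Here $b$ is the largest order of a pole of $L(s,N)$ or $L(s,\widehat N)$ on the line $\sigma=\sigma_a$.\footnote{This line is printed as $\sigma=\sigma_a-\delta$ in \cite[\S1.4]{Alb25}, but the proof there uses $\sigma=\sigma_a$.}
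\end{theorem}

All three theorems follow from one inequality, which is stated in Section \ref{sec:explicit} and proved in Section \ref{sec:proof}. Section \ref{sec:constants} is not needed for them. There we derive Alberts' explicit bound \cite[Theorem 2.1]{Alb25} from the same inequality. Its printed constants require some corrections, and we show that each is necessary.

\section{An Explicit Tauberian Inequality}\label{sec:explicit}

\subsection{Notation and Assumptions}\label{subsec:hypotheses}

Fix a smooth function $\varphi\ge0$ on $\R$, supported in $[0,1]$, with integral $1$. Put
\[
    \Phi(z):=\int_0^1\varphi(u)e^{zu}\,du,\qquad
    \omega(x):=\sup_{|z|\ge x}e^{-|\Re z|}\bigl(|\Phi(z)|+|z\Phi'(z)|\bigr).
\]
The function $\omega$ is bounded and rapidly decreasing. Indeed, repeated integration by parts gives, for every integer $m\ge0$,
\begin{equation}\label{eq:omega}
    \omega(x)\le C_mx^{-m},\qquad C_m:=\|\varphi^{(m)}\|_\infty+\|(u\varphi)^{(m+1)}\|_\infty.
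\end{equation}

Given $N:\R_{\ge0}\to\CC$ and a number $X\ge e$, we abbreviate $L(s)=L(s,N)$ and work in the following setting.
\begin{itemize}
    \item (Continuation) Hypotheses (a) and (b) hold, with a number $\alpha\le\sigma_a$ in place of $\sigma_a-\delta$. Choose $T_0\ge e$ so that the poles of $L(s)/s$ in $\sigma\ge\alpha$ have $|t|<T_0$. Let $\gamma$ be a path from $\alpha-iT_0$ to $\alpha+iT_0$ that lies in $\sigma\le\alpha$, avoids the poles of $L(s)/s$, and is such that $L(s)/s$ is holomorphic strictly between $\gamma$ and the line $\sigma=\alpha$.

    \item (Polar data) Put
    \[
        S(x):=\sum_{\Re z\ge\alpha}\Res_{s=z}\left(L(s)\frac{x^s}{s}\right),\qquad
        D(X):=\max_{X/e\le x\le eX}|xS'(x)|.
    \]

    \item (Twisted moments) For $U\ge T_0$ put
    \[
        M_\sigma(U):=\max_{\pm}\left|\int_{T_0}^UL(\sigma\pm it)X^{\pm it}\,dt\right|.
    \]
    We assume that $M_\sigma(U)\le C(\sigma)U^{A}$ for some $A\ge0$ and some integrable function $C:[\alpha,\sigma_a+1]\to[1,\infty)$. Both may depend on $N$ and $X$.
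\end{itemize}

\subsection{The main theorem with explicit constants}

For $T\ge1$ define
\[
    E_N(X,T):=\frac{D(X)}{T}+e^{|\alpha|/T}X^\alpha
    \left(\int_\gamma\left|\frac{L(s)}{s}\right||ds|
    +\int_{T_0}^\infty M_\alpha(t)\,\omega(t/T)\,\frac{dt}{t^2}\right).
\]

\begin{theorem}\label{thm:main}
Let $N$ and $X$ be as in Section \ref{subsec:hypotheses}, and let $T\ge1$. If $N$ is real and nondecreasing, then
\[
    |N(X)-S(X)|\le E_N(X,T).
\]
If instead $N$ is dominated by a function $\widehat N$ that satisfies the assumptions of Section \ref{subsec:hypotheses}, possibly with different parameters, then
\[
    |N(X)-S(X)|\le E_N(X,T)+2E_{\widehat N}(X,T).
\]
\end{theorem}

In applications one has $M_\alpha(t)\le Qt^\eta(\log t)^\beta$ for some real $\eta$ and $\beta$. If $T\ge e$, then $\log T\le\log(xT)\le x\log T$ for $x\ge1$, and hence
\begin{equation}\label{eq:evaluate}
    \int_{T_0}^\infty M_\alpha(t)\,\omega(t/T)\,\frac{dt}{t^2}
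    \le C_0Q\int_e^Tt^{\eta-2}(\log t)^\beta\,dt+C_mQT^{\eta-1}(\log T)^\beta
\end{equation}
for any integer $m\ge\max\{0,\eta+|\beta|\}$, by \eqref{eq:omega}. The results of the introduction follow by choosing $T$.

\begin{proof}[Proof of Theorems \ref{thm:inexplicit}, \ref{thm:resonance} and \ref{thm:complex}]
Take $\alpha=\sigma_a-\delta$. Cut $[T_0,U]$ at the points $U/2,U/4,\dots$. The lowest piece lies in $[T_0,2T_0]$, where $L(\sigma\pm it)$ is bounded, and (c) with $Z=X$ applies to the others. Summing a geometric series verifies the assumption on $M_\sigma$ and gives $M_\alpha(U)\ll U^\eta(\log U)^\beta$ uniformly in $X$.

Every pole of $L$ on the line $\sigma=\sigma_a$ has order at most $b$. In Theorem \ref{thm:complex} this holds by definition. For nondecreasing $N$ it holds because $L(s)=N(1)+\int_1^\infty x^{-s}\,dN(x)$ for $\sigma>\sigma_a$, so that $|L(s)|\le L(\sigma)+2|N(1)|$. As $xS'(x)$ is the sum of the residues of $L(s)x^s$, we get $D(X)\ll X^{\sigma_a}(\log X)^{b-1}$. By \eqref{eq:evaluate}, for $T\ge e$,
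\[
    E_N(X,T)\ll\frac{X^{\sigma_a}(\log X)^{b-1}}{T}+X^{\sigma_a-\delta}\cdot
    \begin{cases}
        1&\eta<1,\\
        (\log T)^{\beta+1}&\eta=1,\\
        T^{\eta-1}(\log T)^\beta&\eta>1,
    \end{cases}
\]
and likewise for $E_{\widehat N}(X,T)$. If $\eta\le1$, take $T=X^{\delta+1}$. If $\eta>1$, take $T$ to be a constant multiple of $X^{\delta/\eta}(\log X)^{(b-1-\beta)/\eta}$, large enough that $T\ge e$ for all $X\ge e$. In each case Theorem \ref{thm:main} gives \eqref{eq:asymptotic}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

For $h=\pm1/T$, consider the one-sided average
\[
    N_h(x):=\int_0^1N(xe^{hu})\varphi(u)\,du.
\]
Since $Xe^{hu}\ge1$, the value $N_h(X)$ involves $N$ only on $[1,\infty)$.

\subsection{Contour shifting}

This step does not use monotonicity.

\begin{lemma}\label{lem:shift}
Under the assumptions of Section \ref{subsec:hypotheses}, $|N_h(X)-S(X)|\le E_N(X,T)$.
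\end{lemma}

\begin{proof}
We may set $N=0$ on $[0,1)$. Put $c=\sigma_a+1$ and $w(s)=\Phi(hs)/s$. By the definition of $\omega$,
\begin{equation}\label{eq:w}
    |sw(s)|\le e^{|\sigma|/T}\omega(|t|/T)\qquad\text{and}\qquad
    |s^2w'(s)|\le e^{|\sigma|/T}\omega(|t|/T).
\end{equation}
The function $N_h$ is continuous, and Fubini's theorem gives $\int_0^\infty N_h(x)x^{-s-1}dx=L(s)w(s)$ on the line $\sigma=c$. This is integrable along the line, since $L(s)/s$ is bounded there. By Mellin inversion,
\[
    N_h(X)=\lim_{Y\to\infty}\frac1{2\pi i}\int_{c-iY}^{c+iY}L(s)X^sw(s)\,ds.
\]
Move the path of integration to the line $\sigma=\alpha$, following $\gamma$ between $\alpha\pm iT_0$ and joining the ends by horizontal segments at $t=\pm Y$. Because
\begin{equation}\label{eq:average}
    X^sw(s)=\int_0^1\frac{(Xe^{hu})^s}{s}\,\varphi(u)\,du,
\end{equation}
the residues we cross add up to $\int_0^1S(Xe^{hu})\varphi(u)\,du$.

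On each of the two half-strips $\alpha\le\sigma\le c$, $\pm t\ge T_0$, define the holomorphic function
\[
    P(s):=\int_{\alpha\pm iT_0}^sL(z)X^z\,dz.
\]
Integrating first horizontally and then vertically, we see that
\begin{equation}\label{eq:P}
    P(s)\ll_{N,X}C(\sigma)|t|^A\qquad\text{and}\qquad|P(\alpha+it)|\le X^\alpha M_\alpha(|t|).
\end{equation}
Apart from $\gamma$, the new path lies in these half-strips, and there
\[
    \int L(s)X^sw(s)\,ds=\bigl[P(s)w(s)\bigr]-\int P(s)w'(s)\,ds.
\]
The boundary terms at $\alpha\pm iT_0$ vanish. The boundary terms at $c\pm iY$ and the horizontal integrals of $Pw'$ are $O(Y^A\omega(Y/T))$ by \eqref{eq:w} and \eqref{eq:P}, so they tend to $0$ as $Y\to\infty$. Therefore
\[
    N_h(X)=\int_0^1S(Xe^{hu})\varphi(u)\,du
    +\frac1{2\pi i}\int_\gamma L(s)X^sw(s)\,ds
    -\frac1{2\pi}\int_{|t|\ge T_0}(Pw')(\alpha+it)\,dt.
\]
The three terms correspond to the three terms of $E_N(X,T)$. The first is within $D(X)/T$ of $S(X)$, by the mean value inequality. In the second, \eqref{eq:average} gives $|X^sw(s)|\le e^{|\alpha|/T}X^\alpha/|s|$, since $\sigma\le\alpha$ and $Xe^{hu}\ge1$. In the third, the integrand has modulus at most $e^{|\alpha|/T}X^\alpha M_\alpha(|t|)\,\omega(|t|/T)/t^2$, by \eqref{eq:w} and \eqref{eq:P}.
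\end{proof}

\subsection{Unsmoothing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=1/T$. If $N$ is nondecreasing, then
\[
    N_{-h}(X)\le N(X)\le N_h(X).
\]
Both ends are within $E_N(X,T)$ of $S(X)$ by Lemma \ref{lem:shift}, and hence so is $N(X)$. If $N$ is dominated by $\widehat N$, then the lemma for $\widehat N$ gives
\[
    |N_h(X)-N(X)|\le\widehat N_h(X)-\widehat N(X)\le\widehat N_h(X)-\widehat N_{-h}(X)\le2E_{\widehat N}(X,T),
\]
and the lemma for $N$ finishes the proof.
\end{proof}

\section{Remarks on the Constants}\label{sec:constants}

\subsection{Alberts' form of the explicit bound}

As in \cite[\S2.1]{Alb25}, write $\alpha=\sigma_p-\delta$ with $\delta\ge0$. If $S(x)=\sum_{z,j}r_{z,j}x^z(\log x)^j$, put $R(X)=\sum_{z,j}|r_{z,j}|X^{\Re z}(\log X)^j$. From now on we take $\varphi(u)$ proportional to $e^{-1/u-1/(1-u)}$ on $(0,1)$.

\begin{corollary}\label{cor:explicit}
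Suppose that $M_\alpha(t)\le Qt^\eta(\log t)^\beta$ for $t\ge T_0$, where $\eta,\beta\in\R$. Let $T\ge6$ and $k\ge\max\{2,3\eta-3\}$. Then the error in Theorem \ref{thm:main} satisfies
\[
    E_N(X,T)\ll\frac{R(X)}{T}+X^\alpha\left(k^kQT^{\eta-1}(\log T)^\beta+2^\delta QB
    +2^\delta\int_\gamma\left|\frac{L(s)}{s}\right||ds|\right),
\]
where
\[
    B=\begin{cases}
        \bigl(\eta T^{\eta-1}(\log T)^\beta+e^{\eta-1}\bigr)/(\eta-1)&\eta>1,\\
        1+(\log T)^{\beta+1}&\eta=1,\ \beta\ne-1,\\
        \log\log T&\eta=1,\ \beta=-1,\\
        e^{\eta-1}\bigl(1+(1-\eta)^{-\max\{\beta,0\}}\bigr)/(1-\eta)&\eta<1.
    \end{cases}
\]
The implied constant depends only on $\beta$, $\sigma_p$, and the positions and orders of the poles of $L(s)/s$ in $\sigma\ge\alpha$.
\end{corollary}

\begin{proof}
Termwise differentiation gives $D(X)\ll R(X)$, and $e^{|\alpha|/T}\ll e^{\delta/6}\le2^\delta$. Let $I$ be the integral on the right of \eqref{eq:evaluate}, and take $m=\lceil k/3+1+|\beta|\rceil\ge\eta+|\beta|$. It suffices to show that
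\[
    I+T^{\eta-1}(\log T)^\beta\ll_\beta B\qquad\text{and}\qquad C_me^{\delta/6}\ll_\beta k^k+2^\delta.
\]

We have $I=\int_1^{\log T}e^{(\eta-1)v}v^\beta\,dv$. The bound $I\ll_\beta B$ follows by evaluation if $\eta=1$, by extending the integral to infinity if $\eta<1$, and from $v\le\log T$ if $\eta>1$ and $\beta\ge0$. If $\eta>1$ and $\beta<0$, it follows because the integrand is at most $e^{2|\beta|}$ up to $v=2|\beta|/(\eta-1)$ and has logarithmic derivative at least $(\eta-1)/2$ afterwards. The term $T^{\eta-1}(\log T)^\beta$ is at most $B$ if $\eta>1$. If $\eta\le1$ it is $O_\beta(I)$, as one sees from the range $T/2\le t\le T$.

For $0<u\le1/2$, Cauchy's estimate on the disc $|z-u|\le u/2$ gives
\[
    |\varphi^{(j)}(u)|\ll j!\,(2/u)^je^{-2/(3u)}\le3^jj!^2,
\]
and $\varphi$ is symmetric about $1/2$. Thus $\log C_m\le2m\log m+O(m)=\frac23k\log k+O_\beta(k)$. By Young's inequality, $C_me^{\delta/6}\le C_m^{4/3}+e^{2\delta/3}\ll_\beta k^k+2^\delta$.
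\end{proof}

Applied to $N$ and $\widehat N$, the corollary gives both parts of \cite[Theorem 2.1]{Alb25}, with the following corrections.
\begin{enumerate}[(i)]
    \item The coefficient $k^k$ is multiplied by $Q$. This factor is present in \cite[\S4.1.3]{Alb25} and is lost when the estimates there are collected.
    \item The implied constant also depends on $\beta$.
    \item There is a factor $\log\log T$ when $(\eta,\beta)=(1,-1)$, and a factor $1+(1-\eta)^{-\beta}$ when $\eta<1$ and $\beta>0$.
\end{enumerate}
On the other hand, we need neither the second twist $Z=X(1-3/T)$ nor the condition $k\ge\widetilde\eta-2$. For $\eta<1$ we also omit the printed term with coefficient $2^\delta Q\eta/|\eta-1|$.

\subsection{Necessity of the corrections}

In each example below $N(x)=x+g(x)$ with $|g'|\le1$, and $G(s)=\int_1^\infty g(x)x^{-s-1}dx$ extends to an entire function. Thus $N$ is nondecreasing, $L(s)/s=(s-1)^{-1}+G(s)$, $\sigma_a=\sigma_p=1$, and $S(X)=R(X)=X$. We take $\gamma$ to be a vertical segment.

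\begin{example}[Corrections (i) and (ii)]
Replacing $N$ by $\lambda N$ and letting $\lambda\to\infty$ shows that, without (i), the term containing $k^k$ could be deleted. We show that it cannot be deleted even when $\beta=0$, and that the corollary is not uniform in $\beta$.

Fix $T\ge6$, and put $X=4$, $T_0=2T$, $q=e^{1/(8T_0)}$, $\alpha=-n$ and $\delta=n+1$. Choose a smooth $g_0$ supported in $[2,8]$ with $g_0(4)=1/2$ and $|g_0'|\le1/2$, and let $G_0$ be its transform. Set
\[
    g(x)=\sum_{j=0}^n\binom nj(-q^{-n})^jg_0(x/q^j),\qquad\text{so that}\qquad
    G(s)=G_0(s)(1-q^{-n-s})^n.
\]
As $n\to\infty$ we have $(1+q^{-n})^n\to1$, so $g\to g_0$ and $g'\to g_0'$ uniformly. On $\gamma$ we have $G_0(s)\ll8^n$ and $|1-q^{-n-s}|\le1/8$, so $2^\delta X^\alpha\int_\gamma|L(s)/s||ds|\ll2^{-n}T_0$. Fix $n$ so large that this term is at most $1/T$, that $|g'|\le1$, and that $N(X)-S(X)=g(4)\ge1/4$.

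Away from $s=1$ the function $L$ is bounded in vertical strips, so every twisted moment up to height $U$ is at most $KU$ for some $K$. We may therefore take $(\eta,\beta,Q)$ to be $(\eta,0,KT_0^{1-\eta})$ for any $\eta>1$, or $(1,\beta,K(\log T_0)^{-\beta})$ for any $\beta>0$. Let $\eta\to\infty$ in the first case, with the $k^k$ term deleted, and let $\beta\to\infty$ in the second. All terms containing $Q$ tend to $0$. A uniform constant would then give $1/4\ll1/T$, which is false for large $T$.
\end{example}

\begin{example}[Correction (iii)]
Let $1/2\le\eta\le1$, $\alpha=0$ and $T_0=e$. Fix a smooth real $\psi$ supported in $[-1,1]$ with $\psi(0)=1$, and set
\[
    g(x)=\sum_{j=1}^J2^{j(\eta-1)}j^\beta\,\psi\bigl(2^j\log(x/X)\bigr).
\]
Then $|g'|\le1$ once $X$ is large in terms of $J$ and $\beta$. Moreover
\[
    G(it)\ll\sum_{j\ge1}2^{j(\eta-2)}j^\beta(1+2^{-j}|t|)^{-3}\ll_\beta(2+|t|)^{\eta-2}\bigl(\log(2+|t|)\bigr)^\beta.
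\]
Since $L(it)=1+(it-1)^{-1}+itG(it)$, we may take $Q\ll_\beta1$ for all twists $Z\ge e/2$, and the integral over $\gamma$ is $O_\beta(1)$. Let $T\to\infty$. Without (iii), the difference
\[
    N(X)-S(X)=\sum_{j=1}^J2^{j(\eta-1)}j^\beta
\]
would be $O(1)$ for $(\eta,\beta)=(1,-1)$ and $O_\beta(1/(1-\eta))$ for $\eta<1$. As $J\to\infty$, the sum diverges in the first case. In the second, for $\beta>0$, its limit is $\gg_\beta(1-\eta)^{-\beta-1}$.
\end{example}

The last example explains the convention following Theorem \ref{thm:inexplicit}. It uses a known construction of entire functions that are small along lines (compare \cite{Zal82}). This rests on Arakelyan's theorem \cite[Chapter IV, \S2]{Gai87}: if $F\subset\CC$ is closed, and its complement in the Riemann sphere is connected and locally connected at $\infty$, then every function continuous on $F$ and holomorphic in its interior is a uniform limit on $F$ of entire functions.

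\begin{example}[Dependence on $\sigma$]\label{ex:sigma}
Let $V=\{s:t>10,\ 1/t<\sigma-1/2<2/t\}$, which meets each vertical line in a bounded set. Approximating $1/(s-a)$ on $\CC\setminus V$, where $a\in V$, gives a nonconstant entire function $f_0$ bounded off $V$. Put $f(s)=(f_0(s)-f_0(0))/s$ and $G(s)=\varepsilon\bigl(f(s)\overline{f(\bar s)}\bigr)^2$. Then $G$ is entire and not identically zero, and $G(s)\ll(1+|s|)^{-4}$ off $V$ and its mirror image in the real axis.

The function $g(x)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}G(s)x^s\,ds$ is real, vanishes for $x\le1$ (move the line to the right), has transform $G$, and satisfies $|g'|\le1$ for small $\varepsilon>0$. On each vertical line $L$ is bounded away from $s=1$. Hence (c) holds with $\delta=3/4$, $\eta=\widetilde\eta=1$ and $\beta=0$, if the constant may depend arbitrarily on $\sigma$. Now \eqref{eq:asymptotic} would give $g(X)\ll X^{1/4}\log X$, making $G$ bounded for $\sigma\ge1/3$. Since $G$ is also bounded for $\sigma\le1/2$, this contradicts Liouville's theorem.
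\end{example}

\end{document}
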